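\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\newcommand{\PB}{\mathcal{PB}}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathscr P\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\S}{\mathcal S}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\pfcase}[1]{\medskip\noindent\textbf{Case #1.}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
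\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\title{Isomorphisms of sandwich semigroups in diagram categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A morphism $\si\in\K_{nm}$ of a diagram category $\K$ makes the hom-set $\K_{mn}$ into a sandwich semigroup $\K_{mn}^\si$, with product $\al\si\be$. \DJ ur\dj ev, Dolinka and East classified these semigroups up to isomorphism in the Brauer category, and posed the same problem for five other categories. We solve it completely for the partial Brauer category, and in all but the lowest ranks for the remaining four. In the partition category, the semigroup determines a sandwich element of nonzero rank up to permutations of its upper and lower vertices. In the planar partition and Motzkin categories it determines a sandwich element of rank at least $2$ up to reflection, and the same is true in the Temperley--Lieb category from rank $3$ onwards. We also describe the isomorphisms themselves, and count the isomorphism classes of variants of the corresponding monoids, exactly or asymptotically. Examples show that further isomorphisms occur in small ranks.
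\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

Diagram categories have set partitions as their morphisms, and composition is performed by stacking pictures. They come from representation theory and statistical mechanics \cite{HR,Martin}. Six of them have been studied especially closely: the partition category $\P$, the partial Brauer category $\PB$, the Brauer category $\B$, and the respective planar subcategories $\PP$, $\M$ (Motzkin) and $\TL$ (Temperley--Lieb).

Given such a category $\K$ and a morphism $\si\in\K_{nm}$, the rule $\al\star\be=\al\si\be$ defines the \emph{sandwich semigroup} $\K_{mn}^\si$ on the hom-set $\K_{mn}$. For $m=n$ this is a \emph{variant} of the monoid $\K_n$. A basic question is how much of $\si$ can be recovered from the abstract semigroup. For transformations this was studied by Symons \cite{Symons} and Tsyaputa \cite{Tsyaputa}, and for matrices by Dolinka and East \cite{DE}.

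\DJ ur\dj ev, Dolinka and East answered the question for $\B$ \cite[Theorem 6.4]{DDE}: degenerate cases aside, the numbers $m$, $n$ and $\rank(\si)$ form a complete invariant. They observed that this fails in the other five categories, and proposed the classification there as an open problem \cite[Remark 6.2]{DDE}. \DJ ur\dj ev Brkovi\'c \cite{DB} subsequently classified the variants of $\PB_n$ whose sandwich element has nonzero rank. We know of no earlier classification for $\P$, $\PP$, $\M$ or $\TL$, even for variants.

Here we treat all five categories, with $m$ and $n$ arbitrary.
\begin{itemize}
\item In $\P$, if $\rank(\si)\geq1$, then $\si$ and $\tau$ give isomorphic semigroups precisely when $\tau=\pi_1\si\pi_2$ for permutations $\pi_1,\pi_2$ (Theorem \ref{t:P}).
\item In $\PP$ and $\M$ if $\rank(\si)\geq2$, and in $\TL$ if $\rank(\si)\geq3$, they do so precisely when $\tau$ is $\si$ or its mirror image (Theorem \ref{t:planar}).
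\item In $\PB$ we give the full classification, including rank zero (Theorem \ref{t:PB}).
\end{itemize}
In the planar ranges above, and in $\P$ from rank $2$, we determine every isomorphism, and hence every automorphism (Theorem \ref{t:iso}).

The problem is not solved in its entirety. We do not classify the sandwich semigroups of rank $0$ in $\P$, of rank at most $1$ in $\PP$ and $\M$, or of rank at most $2$ in $\TL$. The answers above are in fact false in each of these ranks, with the possible exception of rank $2$ in $\TL$ (equivalently, rank $1$ in $\PP$). The omitted cases account for a vanishing proportion of the isomorphism classes of variants.

The idea is to look at a quotient of the whole semigroup, where earlier work on diagrams counted regular Green's classes. If $r=\rank(\si)$, then the abstract semigroup determines the hom-set $\K_{mr}$ together with the right action of $\K_r$ on it. We show that this action has only the obvious symmetries. Its elements can therefore be recognised individually, and used as test diagrams to read off $\si$.

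Section \ref{s:prelim} fixes notation and gathers background. In Section \ref{s:maps} we construct the maps induced by an isomorphism, and prove the rigidity statement just mentioned. These are applied to the partition and planar categories in Section \ref{s:class}, and Section \ref{s:PB} deals with the partial Brauer category. Section \ref{s:small} contains the enumeration, and a discussion of the small ranks.

\section{Preliminaries}\label{s:prelim}

\subsection{Diagram categories}

We follow the notation of \cite[Section 4]{DDE}, where the facts in this subsection can be found or easily deduced. For $m,n\in\N=\{0,1,2,\ldots\}$, the hom-set $\P_{mn}$ consists of the set partitions of $[m]\cup[n]'$, where $[m]=\{1,\ldots,m\}$ is the upper row of vertices and $[n]'=\{1',\ldots,n'\}$ the lower. To multiply $\al\in\P_{mn}$ by $\be\in\P_{nk}$, one glues the lower row of $\al$ to the upper row of $\be$, and records which outer vertices are connected in the resulting \emph{product graph}. Exchanging the rows gives an involution $\al\mapsto\al^*$, with $(\al\be)^*=\be^*\al^*$. Each statement below has a dual obtained by applying it.

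A \emph{transversal} is a block meeting both rows, and $\rank(\al)$ is the number of transversals. A \emph{hook} is a nontransversal of size $2$. The partitions induced on the two rows are $\ker(\al)$ and $\coker(\al)$. The categories $\PB$ and $\B$ consist of the partitions with all blocks of size at most $2$ and exactly $2$, respectively. The category $\PP$ consists of the planar partitions, and $\M=\PB\cap\PP$ and $\TL=\B\cap\PP$. In $\TL$, all objects under discussion are understood to have the same parity. Left-right reflection is an automorphism $\al\mapsto\al^\dagger$ of each category.

We will use the following facts.
\begin{itemize}
\item For $\K=\P,\PB,\PP,\M$, the size $|\K_{mn}|$ is the $(m+n)$th Bell, involution, Catalan or Motzkin number, respectively. Also, $|\TL_{mn}|$ is the $\frac{m+n}2$th Catalan number. In each case the size is a strictly increasing function of $m+n\geq1$.
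\item The $\mathscr J$-classes of $\K_r=\K_{rr}$ are given by rank and form a chain, so automorphisms of $\K_r$ preserve rank. The group of units is the symmetric group $\S_r$ in the nonplanar categories, and is trivial in the planar ones.
\item For $q\leq r$ there is some $\iota_{qr}\in\K_{qr}$ with $\iota_{qr}\iota_{qr}^*=\id_q$; we take $\iota_{rr}=\id_r$. The elements of $\K_{mn}$ of rank at most $r$ form the set $\K_{mr}\K_{rn}$.
\item Tracing around blocks gives bijections $\PP_{mn}\to\TL_{2m,2n}$, which respect products, $*$ and $\dagger$, and double the rank.
\end{itemize}

Adding a vertical edge at the right-hand end embeds $\TL_{2m-1,2n-1}$ in $\TL_{2m,2n}$. The image corresponds to
\[
\Q_{mn}=\{\al\in\PP_{mn}: m\text{ and }n'\text{ belong to the same block of }\al\}.
\]
So the odd part of $\TL$ is isomorphic to a category $\Q$ on the positive integers, with rank $2r-1$ corresponding to rank $r$. This isomorphism respects $*$. A statement about $\PP$ and $\Q$ for $r\geq2$, not involving $\dagger$, thus translates into one about $\TL$ for $r\geq3$.

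Now let $\K$ be $\P$, $\PP$ or $\M$. We regard an element $\ve\in\K_{m0}$ as a partition of $[m]$, and write $\de$ for the partition into singletons. A block $A$ is \emph{nested} if some block has elements both to the left and to the right of all of $A$. We call a block of $\ve$ \emph{free} if it can be extended to a transversal. This means any block in $\P$, any unnested block in $\PP$, and any unnested singleton in $\M$. The only partition with $m$ free blocks is $\de$.

The rank $1$ elements of $\K_{m1}$ are the partitions $(\ve;A)$ obtained by adjoining $1'$ to a free block $A$. The rank $2$ elements of $\K_{m2}$ are the partitions $(\ve;A,B)$ obtained by adjoining $1'$ and $2'$ to distinct free blocks $A$ and $B$, where $A$ must lie to the left of $B$ in the planar cases. We write $\ve_{AB}$ for the result of merging $A$ and $B$ in $\ve$.

\subsection{Standard isomorphisms}

Let $\si\in\K_{nm}$. If $\K$ is nonplanar, and $\pi_1\in\S_n$ and $\pi_2\in\S_m$, then $\al\mapsto\pi_2^{-1}\al\pi_1^{-1}$ is an isomorphism $\K_{mn}^\si\to\K_{mn}^{\pi_1\si\pi_2}$. If $\K$ is planar, then we have the identity map of $\K_{mn}^\si$ and the isomorphism $\dagger:\K_{mn}^\si\to\K_{mn}^{\si^\dagger}$. We call these isomorphisms \emph{standard}. We write $\si\approx\tau$ if $\tau$ has the form $\pi_1\si\pi_2$ (nonplanar case) or belongs to $\{\si,\si^\dagger\}$ (planar case).

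In $\P_{nm}$, the $\approx$-class of $\si$ is specified by the multiset of pairs $(|A\cap[n]|,|A\cap[m]'|)$, as $A$ runs over its blocks. In $\PB_{nm}$ it is specified by the rank and the numbers of upper and lower hooks.

\subsection{Automorphisms of diagram monoids}

The automorphisms of $\P_r$ were found by Mazorchuk \cite{Maz}, and those of the planar monoids by East and Azeef Muhammed \cite{EA}. We include a short proof of what we need.

\begin{lemma}\label{l:aut}
Let $r\geq2$.
\begin{enumerate}
\item Every automorphism of $\P_r$ is conjugation by a permutation.
\item The only automorphisms of $\M_r$ and $\PP_r$, and of $\TL_r$ for $r\geq4$, are the identity and $\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $h$ be an automorphism of $\P_r$ or $\M_r$. For $I\subseteq[r]$, let $e_I$ have non-singleton blocks $\{i,i'\}$ for $i\in I$. Put $z=e_\varnothing$ and $e_i=e_{\{i\}}$.

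If $\zeta$ has rank $0$ and $\ga$ has rank $1$, then $\ga\zeta=\zeta$ exactly when $\ker(\ga)=\ker(\zeta)$. The number of such $\ga$ is a fixed positive multiple of the number of free blocks of $\ker(\zeta)$. So $z$ is the only element of rank $0$ maximising both this number and its dual, and hence $h(z)=z$. The equation $\ga z=z\ga=z$ says that $\ga$ has trivial kernel and cokernel. The rank $1$ idempotents satisfying it are the $e_i$, so $h(e_i)=e_{\pi(i)}$ for some permutation $\pi$.

Now $i$ and $j'$ share a block of $\ga$ if and only if $e_i\ga e_j\neq z$. Thus the transversals of $h(\ga)$ are those of $\ga$, relabelled by $\pi$. In $\M_r$, applying this to elements with transversals $\{1,i'\}$ and $\{2,j'\}$, for $i<j$, shows that $\pi$ is monotone. After composing $h$ with a conjugation or with $\dagger$, we may therefore assume that $\pi$ is trivial. Then $h$ preserves transversals, and triviality of kernel and cokernel, so it fixes every $e_I$. Distinct $i$ and $j$ share a block of $\ga$ if and only if $e_{\{i,j\}}\ga z\neq z$. Hence $h$ preserves kernels, and dually cokernels, and so is the identity.

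Next let $h$ be an automorphism of $\TL_r$ with $r\geq4$; this also covers $\PP$. The elements of rank $r-2$ fall into $\mathscr R$-classes $R_1,\ldots,R_{r-1}$ and $\mathscr L$-classes $L_1,\ldots,L_{r-1}$, according to the positions of their upper and lower hooks. Each $R_i\cap L_j$ is a single element, which is idempotent precisely when $|i-j|\leq1$.

Only $R_1$ and $R_{r-1}$ contain exactly two idempotents, so after composing with $\dagger$ if necessary, $h$ fixes $R_1$. The idempotents of $R_1$ lie in $L_1$ and $L_2$, which contain two and three idempotents respectively, so $h$ fixes $L_1$. If $R_1,\ldots,R_i$ and $L_1,\ldots,L_i$ are fixed, then so is $R_{i+1}$, the only further class meeting $L_i$ in an idempotent; similarly for $L_{i+1}$. Hence $h$ fixes the elements of the classes $R_i\cap L_i$. These are the usual generators of $\TL_r$.
\end{proof}

\section{Induced maps and rigidity}\label{s:maps}

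\subsection{The maps induced by an isomorphism}

Let $\si\in\K_{nm}$ have transversals $X_i\cup Y_i'$ for $1\leq i\leq r$, numbered from left to right if $\K$ is planar. Let $\lam\in\K_{nr}$ consist of the blocks $X_i\cup\{i'\}$ and the upper nontransversals of $\si$. Let $\rho\in\K_{rm}$ consist of the blocks $\{i\}\cup Y_i'$ and the lower nontransversals. Then
\[
\si=\lam\rho,\qquad \lam^*\lam=\rho\rho^*=\id_r,\qquad \al\star\be=(\al\lam)(\rho\be).
\]
A second sandwich element $\tau\in\K_{lk}$, of rank $s$, will always be factorised in the same way as $\tau=\bar\lam\bar\rho$.

The quotients in the next lemma are, up to isomorphism, those in the commutative diagrams of \cite{Sandwich1} and \cite[Section 5.1]{DDE}. Identifying elements that multiply in the same way is also the starting point for transformations \cite{Symons,Tsyaputa}.

\begin{lemma}\label{l:fgh}
Let $\theta:\K_{mn}^\si\to\K_{kl}^\tau$ be an isomorphism. There are bijections $f:\K_{mr}\to\K_{ks}$ and $g:\K_{rn}\to\K_{sl}$, and an isomorphism $h:\K_r\to\K_s$, given by
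\[
f(\al\lam)=\theta(\al)\bar\lam,\qquad g(\rho\al)=\bar\rho\,\theta(\al),\qquad h(\rho\al\lam)=\bar\rho\,\theta(\al)\bar\lam.
\]
For all $x\in\K_{mr}$, $y\in\K_{rn}$ and $\ga\in\K_r$ we have $\theta(xy)=f(x)g(y)$, and
\begin{equation}\label{e:fgh}
\begin{aligned}
f(x\ga)&=f(x)h(\ga),&\qquad h(\rho x)&=\bar\rho f(x),\\
g(\ga y)&=h(\ga)g(y),& h(y\lam)&=g(y)\bar\lam.
\end{aligned}
\end{equation}
If $|\K_r|>1$, then $(m,n,r)=(k,l,s)$.
\end{lemma}

\begin{proof}
The maps sending $\al\in\K_{mn}$ to $\al\lam$, $\rho\al$ and $\rho\al\lam$ are onto $\K_{mr}$, $\K_{rn}$ and $\K_r$, since $\lam^*\lam=\rho\rho^*=\id_r$. Their fibres can be described using only $\star$:
\begin{align*}
\al\lam=\be\lam&\iff \al\star\xi=\be\star\xi\ \text{ for all $\xi$},\\
\rho\al=\rho\be&\iff \xi\star\al=\xi\star\be\ \text{ for all $\xi$},\\
\rho\al\lam=\rho\be\lam&\iff \xi\star\al\star\eta=\xi\star\be\star\eta\ \text{ for all $\xi,\eta$}.
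\end{align*}
The forward implications are clear. For the converses take $\xi=\eta=\si^*$, and use $\si\si^*\lam=\lam$ and $\rho\si^*\si=\rho$. Hence $f$, $g$ and $h$ are well-defined bijections.

The stated identities, and the fact that $h$ is a homomorphism, follow from $\theta(\al\star\be)=\theta(\al)\bar\lam\bar\rho\,\theta(\be)$. For instance, if $x=\al\lam$ and $\ga=\rho\be\lam$, then $x\ga=(\al\star\be)\lam$, so $f(x\ga)=\theta(\al)\bar\lam\cdot\bar\rho\,\theta(\be)\bar\lam=f(x)h(\ga)$. For the last assertion, $|\K_r|=|\K_s|>1$ gives $r=s\geq1$. Then $|\K_{mr}|=|\K_{kr}|$ gives $m=k$, and dually $n=l$.
\end{proof}

\subsection{Rigidity of hom-sets}

Throughout this subsection $\K$ is one of $\P$, $\PP$, $\M$ or $\Q$. We call a permutation $f$ of $\K_{mr}$ \emph{equivariant} if $f(x\ga)=f(x)\ga$ for all $x\in\K_{mr}$ and $\ga\in\K_r$. Our aim is to find all such permutations, for which we need two lemmas.

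\begin{lemma}\label{l:sep}
Let $2\leq r\leq b$ and $\al,\be\in\K_{ab}$. If $\al x=\be x$ for all $x\in\K_{br}$, then $\al=\be$.
\end{lemma}

\begin{proof}
For $x\in\K_{b2}$ we have $x=(x\iota_{2r})\iota_{2r}^*$, so we may assume that $r=2$. Suppose $\K\neq\Q$, and for $i<j$ let $x$ have non-singleton blocks $\{i,1'\}$ and $\{j,2'\}$. Then $\al x$ is the restriction of $\al$ to $[a]\cup\{i',j'\}$, relabelled. These restrictions determine $\al$.

In $\Q$, use the element $x_{ij}$ with non-singleton blocks $\{i,1'\}$ and $\{j,b,2'\}$, for $i<j\leq b$. Taking $j=b$ gives the restrictions of $\al$ to the sets $[a]\cup\{i',b'\}$. This leaves only pairs $i',j'$ lying outside the block of $b'$. Such a pair shares a block of $\al$ exactly when $1'$ and $2'$ share a block of $\al x_{ij}$.
\end{proof}

\begin{lemma}\label{l:res}
An equivariant permutation $f$ of $\K_{mr}$ extends to a rank-preserving permutation of each $\K_{mq}$ with $q\leq r$, in such a way that $f(x\ga)=f(x)\ga$ whenever $p,q\leq r$, $x\in\K_{mq}$ and $\ga\in\K_{qp}$.
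\end{lemma}

\begin{proof}
Write $\iota_q=\iota_{qr}$, and define $f_q(x)=f(x\iota_q)\iota_q^*$, so that $f_r=f$. Since $\iota_q^*\ga\iota_p\in\K_r$,
\[
f_p(x\ga)=f(x\iota_q\cdot\iota_q^*\ga\iota_p)\iota_p^*=f(x\iota_q)\iota_q^*\ga=f_q(x)\ga.
\]
In particular $f(x\iota_q)=f_q(x)\iota_q$, so $f_q$ is injective. It maps each finite set $\K_{mp}\K_{pq}$ into, and hence onto, itself. It therefore preserves rank.
\end{proof}

\begin{prop}\label{p:rigid}
If $2\leq r\leq m$, then every equivariant permutation of $\K_{mr}$ has the form $x\mapsto\pi x$ for a unit $\pi$ of $\K_m$. In particular, it is the identity if $\K\neq\P$.
\end{prop}

\begin{proof}
Let $f$ be equivariant, and extend it as in Lemma \ref{l:res}. We show that, after multiplying $f$ on the left by a unit, it fixes each element of $\K_{mq}$ of rank $q$, for $q\leq2$. This suffices. Indeed, every element of $\K_{m2}$ is a right multiple of one of these, so is also fixed. Then $f(x)\ga=f(x\ga)=x\ga$ for all $x\in\K_{mr}$ and $\ga\in\K_{r2}$, and Lemma \ref{l:sep} gives $f(x)=x$.

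Suppose for now that $\K\neq\Q$. Each of the operations
\[
(\ve;A)\mapsto\ve,\qquad(\ve;A,B)\mapsto(\ve;A),\qquad(\ve;A,B)\mapsto(\ve;B),\qquad(\ve;A,B)\mapsto\ve_{AB}
\]
is right multiplication by a fixed morphism, and so commutes with $f$. The first shows that $f$ preserves the number of free blocks, so $f(\de)=\de$. Whenever $f(\ve)=\ve$, we obtain a permutation $A\mapsto\bar A$ of the free blocks of $\ve$ with
\begin{equation}\label{e:bar}
f(\ve;A)=(\ve;\bar A),\qquad f(\ve;A,B)=(\ve;\bar A,\bar B),\qquad f(\ve_{AB})=\ve_{\bar A\bar B}.
\end{equation}
In Cases 1 and 2 we show that every $\ve$ is fixed, and that all these permutations are trivial.

\pfcase{1} Let $\K$ be $\PP$ or $\M$. If $f(\ve)=\ve$, then the middle equation of \eqref{e:bar} shows that $A\mapsto\bar A$ preserves the left-to-right order. It is therefore trivial, and $f$ fixes every $\ve_{AB}$. Any $\eta\neq\de$ has an unnested block of size at least $2$. Splitting off the largest element of this block expresses $\eta$ as $\ve_{AB}$, where $A$ and $B$ are free and $\ve$ has more blocks than $\eta$. By downward induction on the number of blocks, every $\eta$ is fixed.

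\pfcase{2} Let $\K=\P$. After multiplying by a permutation, we may assume that $f$ fixes each $(\de;\{i\})$. By \eqref{e:bar}, it then fixes the atoms of the lattice of partitions of $[m]$. The covering pairs of this finite lattice are the pairs $(\ve,\ve_{AB})$, and $f$ preserves these, so it is a lattice automorphism. A partition is determined by the atoms below it, so $f$ fixes every $\ve$.

Now \eqref{e:bar} gives $\{\bar A,\bar B\}=\{A,B\}$ for all distinct blocks $A,B$ of $\ve$. So $A\mapsto\bar A$ is trivial unless $\ve$ has exactly two blocks. If $\ve\neq\de$ has two blocks, write $\ve=\eta_{AB}$, where $\eta$ has three. Then $(\ve;A\cup B)$ is a right multiple of the fixed element $(\eta;A,B)$. It is thus fixed, and the permutation is trivial here too.

\pfcase{3} Let $\K=\Q$. We identify $\Q_{m1}$ with the set of noncrossing partitions $\ve$ of $[m]$, the vertex $1'$ being attached to the block $L$ containing $m$. The rank $2$ elements of $\Q_{m2}$ are the $(\ve;A,L)$, with $A\neq L$ unnested. Multiplying such an element by the two members of $\Q_{21}$ gives $\ve$ and $\ve_{AL}$, so we view it as an arrow $\ve\to\ve_{AL}$. This defines a digraph without multiple arrows, of which $f$ is an automorphism. We show that $f$ fixes every vertex, and hence every arrow.

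If $\ve$ has $t$ unnested blocks, then its out-degree is $t-1$. Its out-neighbours have $1,\ldots,t-1$ unnested blocks, so their out-degrees are distinct. The in-neighbours of $\ve$ arise by cutting $L$ into nonempty initial and final segments, so its in-degree is $|L|-1$. The final segments have different sizes, so the in-neighbours have distinct in-degrees. Consequently, if $f$ fixes a vertex, it fixes all its neighbours. It does fix $\de$, the only vertex of out-degree $m-1$.

It remains to connect each $\ve\neq\de$ to $\de$, ignoring directions. Choose an unnested block $A$ with $|A|\geq2$. If $A\neq L$, first pass to $\ve_{AL}$. Then repeatedly split off the least element of the block containing $m$, until this block is $\{m\}$. We arrive at $\ve$ with $A$ and $L$ broken into singletons. This has more blocks than $\ve$, and induction completes the proof.
\end{proof}

\section{The partition and planar categories}\label{s:class}

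\subsection{A description of the isomorphisms}

Lemma \ref{l:aut} omits $\TL_3$, which has extra automorphisms. Its rank $1$ elements $uv$, with $u\in\TL_{31}$ and $v\in\TL_{13}$, form a $2\times2$ rectangular band, whose rows and columns can be permuted independently. We begin by showing that these automorphisms almost never arise from sandwich semigroups.

\begin{lemma}\label{l:TL3}
In Lemma \ref{l:fgh}, suppose $\K=\TL$, $r=3$ and $(m,n)\neq(3,3)$. Then $h$ is the identity or $\dagger$.
\end{lemma}

\begin{proof}
By duality we may assume that $m\geq5$. Suppose $h$ is neither of the stated maps. Reflection swaps both the rows and the columns of the band. So after composing $\theta$ with $\dagger$ if necessary, $h(uv)=u\hat v$, where $v\mapsto\hat v$ exchanges the two elements of $\TL_{13}$.

Let $c$ be the involution of $\TL_{m3}$ that fixes the elements of rank $3$, and maps $wv\mapsto w\hat v$ for $w\in\TL_{m1}$ and $v\in\TL_{13}$. Since $vu=\id_1$ for all $u$ and $v$, we have $c(x\ga)=c(x)h(\ga)$. As $h^2$ is the identity, $c\circ f$ is equivariant, and Proposition \ref{p:rigid} gives $f=c$. From \eqref{e:fgh} we now obtain
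\begin{equation}\label{e:TL3}
\bar\rho x=h(\rho x)\ \text{ for $x\in\TL_{m3}$ of rank $3$},\qquad \bar\rho w=\rho w\ \text{ for $w\in\TL_{m1}$}.
\end{equation}

We pass to $\Q$, where $\rho,\bar\rho\in\Q_{2p}$ with $p=\frac{m+1}2\geq3$. Let the transversals of $\rho$ be $\{1\}\cup Y_1'$ and $\{2\}\cup Y_2'$, so that $p\in Y_2$, and define $\bar Y_1$ and $\bar Y_2$ likewise. On each non-identity element of $\Q_2$, the map $h$ changes whether or not $1'$ and $2'$ share a block.

For $i<p$, let $x_i\in\Q_{p2}$ have non-singleton blocks $\{i,1'\}$ and $\{p,2'\}$. Then $\rho x_i=\id_2$ if and only if $i\in Y_1$, while $1'$ and $2'$ share a block of $\rho x_i$ if and only if $i\in Y_2$. So \eqref{e:TL3} shows that $\bar Y_1=Y_1$, and that any $i\in[p-1]\setminus Y_1$ belongs to exactly one of $Y_2$ and $\bar Y_2$. Given such an $i$, choose $j\in Y_1$, and let $w\in\Q_{p1}$ have non-singleton blocks $\{i,j\}$ and $\{p,1'\}$. Then $1$ and $2$ share a block in exactly one of $\rho w$ and $\bar\rho w$, contrary to \eqref{e:TL3}.

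Thus $Y_1=\bar Y_1=[p-1]$, and $\rho=\bar\rho$. Let $x\in\Q_{p2}$ have non-singleton blocks $\{1,1'\}$ and $\{2,p,2'\}$. Since $p\geq3$, the product $\rho x$ has a single block. Hence $h(\rho x)\neq\rho x=\bar\rho x$, which again contradicts \eqref{e:TL3}.
\end{proof}

For $\si\in\K_{nm}$ of rank $r$, let $G(\si)$ be the group of permutations $\phi$ of $\K_{mn}$ that fix every element of rank at most $r$, and satisfy
\[
\phi(\al)\si=\al\si\qquad\text{and}\qquad\si\phi(\al)=\si\al\qquad\text{for all $\al\in\K_{mn}$.}
\]
This is a direct product of symmetric groups. Since $\star$-products have rank at most $r$, its elements are automorphisms of $\K_{mn}^\si$.

\begin{thm}\label{t:iso}
Let $\si\in\K_{nm}$ have rank $r$, and let $\tau\in\K_{lk}$. Suppose either that $\K$ is $\P$, $\PP$ or $\M$ and $r\geq2$, or that $\K=\TL$, $r\geq3$ and $(m,n)\neq(3,3)$. If $\theta:\K_{mn}^\si\to\K_{kl}^\tau$ is an isomorphism, then $\si\approx\tau$, and $\theta$ is an element of $G(\si)$ followed by a standard isomorphism.
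\end{thm}

\begin{proof}
By Lemma \ref{l:fgh}, $(m,n,r)=(k,l,s)$. We first arrange for $h$ to be the identity. If $\K=\P$, renumbering the transversals of $\tau$ replaces $\bar\lam$ and $\bar\rho$ by $\bar\lam\pi$ and $\pi^{-1}\bar\rho$, where $\pi\in\S_r$ is arbitrary. This composes $h$ with conjugation by $\pi$. If $\K$ is planar, composing $\theta$ with $\dagger$ does the same to $h$. In either case, Lemmas \ref{l:aut} and \ref{l:TL3} allow us to make $h$ trivial.

Now $f$ is equivariant, by \eqref{e:fgh}. Proposition \ref{p:rigid} and its dual give units $\pi_1\in\K_m$ and $\pi_2\in\K_n$ with $f(x)=\pi_1x$ and $g(y)=y\pi_2$. Follow $\theta$ by the standard isomorphism $\al\mapsto\pi_1^{-1}\al\pi_2^{-1}$. This replaces $\bar\lam$ and $\bar\rho$ by $\pi_2\bar\lam$ and $\bar\rho\pi_1$, leaves $h$ unchanged, and makes $f$ and $g$ trivial.

With these normalisations, \eqref{e:fgh} says that $\rho x=\bar\rho x$ for all $x\in\K_{mr}$. So $\rho=\bar\rho$ by Lemma \ref{l:sep}. Dually $\lam=\bar\lam$, and hence $\si=\tau$. The definitions of $f$ and $g$ now read $\theta(\al)\lam=\al\lam$ and $\rho\,\theta(\al)=\rho\al$. Finally, $\theta(xy)=xy$ for all $x\in\K_{mr}$ and $y\in\K_{rn}$, so $\theta$ fixes each element of rank at most $r$. Thus $\theta\in G(\si)$.
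\end{proof}

\begin{rem}
Taking $\tau=\si$ gives all the automorphisms of $\K_{mn}^\si$. In particular, for planar $\K$ as in the theorem, the automorphism group is $G(\si)$ unless $\si=\si^\dagger$, when it is generated by $G(\si)$ and $\dagger$.
\end{rem}

\subsection{The classification}

\begin{thm}\label{t:planar}
Let $\K$ be $\PP$, $\M$ or $\TL$, and let $\si\in\K_{nm}$ and $\tau\in\K_{lk}$. Suppose $\rank(\si)\geq2$, or $\rank(\si)\geq3$ if $\K=\TL$. Then $\K_{mn}^\si\cong\K_{kl}^\tau$ if and only if $\tau=\si$ or $\tau=\si^\dagger$.
\end{thm}

\begin{proof}
Sufficiency is clear. Necessity follows from Theorem \ref{t:iso}, unless $\K=\TL$ and $m=n=3$. In that case Lemma \ref{l:fgh} gives $\si=\id_3=\tau$.
\end{proof}

In $\P$ we can go one rank lower, by replacing rigidity with a count.

\begin{thm}\label{t:P}
Let $\si\in\P_{nm}$ and $\tau\in\P_{lk}$, with $\rank(\si)\geq1$. Then $\P_{mn}^\si\cong\P_{kl}^\tau$ if and only if $(m,n)=(k,l)$ and $\tau=\pi_1\si\pi_2$ for some $\pi_1\in\S_n$ and $\pi_2\in\S_m$.
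\end{thm}

\begin{proof}
By Theorem \ref{t:iso}, we need only prove necessity for $r=1$. Lemma \ref{l:fgh} gives $(m,n,1)=(k,l,s)$. The monoid $\P_1$ has two elements, so $h$ is the identity and $f$ is equivariant.

For a partition $\ve$ of $[m]$, let $b(\ve)$ be its number of blocks, and let $d(\ve)$ be the number of blocks $A$ with $\rho\cdot(\ve;A)=\id_1$. By Lemma \ref{l:res}, $f$ permutes the partitions $\ve$, and maps the elements $(\ve;A)$ bijectively onto those belonging to $f(\ve)$. Also $\rho x=\bar\rho f(x)$ for all $x\in\P_{m1}$. So the multiset of pairs $(b(\ve),d(\ve))$ is the same for $\si$ and $\tau$.

Let $X\cup Y'$ be the transversal of $\si$, and let $t_c$ be the number of its lower nontransversals of size $c$. Then $d(\ve)$ counts the blocks of $\ve$ lying in the class of $\ve\vee\coker(\si)$ that contains $Y$. The only pair with first entry $m$ is $(m,|Y|)$, so the multiset determines $|Y|$.

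If $b(\ve)=m-1$, then $\ve$ has just one non-singleton block, of size $2$. If this block joins $Y$ to another $\coker(\si)$-class of size $c$, then $d(\ve)=|Y|+c-1$; otherwise $d(\ve)\leq|Y|$. Hence, for $c\geq2$, the pair $(m-1,|Y|+c-1)$ has multiplicity $|Y|\,c\,t_c$. This determines $t_c$ for $c\geq2$, and $t_1$ follows from the value of $m$. Dually, $\si$ and $\tau$ agree in $|X|$ and in the sizes of their upper nontransversals. Thus $\si\approx\tau$.
\end{proof}

\section{The partial Brauer category}\label{s:PB}

The $\approx$-classes in $\PB$ depend on few parameters, so monotonicity arguments are available. The first is due to \DJ ur\dj ev Brkovi\'c \cite{DB}, who used it to compare numbers of Green's classes in variants.

\begin{lemma}\label{l:PB1}
Fix $1\leq r\leq m$. For $\rho\in\PB_{rm}$ of rank $r$, the size of $\{x\in\PB_{mr}:\rho x=\id_r\}$ is a strictly increasing function of the number of hooks of $\rho$.
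\end{lemma}

\begin{proof}
By symmetry, the size depends only on the number of hooks. Let $\rho^+$ be obtained from $\rho$ by joining two singletons $u'$ and $v'$. If $\rho x=\id_r$, then the paths from $i$ to $i'$ in the product graph avoid the middle vertices at $u$ and $v$, as these have degree at most $1$. So $\rho^+x=\id_r$ as well. Now let the transversals of $\rho$ be $\{i,y_i'\}$. If $x$ has non-singleton blocks $\{y_1,u\}$, $\{v,1'\}$ and $\{y_i,i'\}$ for $i\geq2$, then $\rho^+x=\id_r\neq\rho x$.
\end{proof}

This gives no information in rank $0$. There we use the largest fibre of the map $\al\mapsto\al\lam$.

\begin{lemma}\label{l:PB0}
Fix $m\geq2$ and $n\in\N$. For $\lam\in\PB_{n0}$ and $\ve\in\PB_{m0}$, put $F_\lam(\ve)=\{\al\in\PB_{mn}:\al\lam=\ve\}$. Then $\max_\ve|F_\lam(\ve)|$ is a strictly decreasing function of the number of hooks of $\lam$.
\end{lemma}

\begin{proof}
We first show that the maximum is attained at the hook-free partition $\de$. Suppose $\ve$ has a hook $\{i,j\}$, and let $\ve^-$ be the result of splitting it. For $\al\in F_\lam(\ve)$, the product graph of $\al$ and $\lam$ has a component that is a path from $i$ to $j$. Its first edge is a block $\{i,w\}$ of $\al$. Let $\al^-$ be obtained by splitting this block.

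In the product graph of $\al^-$ and $\lam$, the vertex $i$ is isolated, and the component of $j$ is a path, possibly of length $0$, whose other end is $w$. The other components are unchanged. So $\al^-\in F_\lam(\ve^-)$, and $\al$ can be recovered from $\al^-$. Hence $|F_\lam(\ve)|\leq|F_\lam(\ve^-)|$, and by iteration $|F_\lam(\ve)|\leq|F_\lam(\de)|$.

By symmetry, $|F_\lam(\de)|$ depends only on the number of hooks of $\lam$. Let $\lam^+$ be obtained from $\lam$ by joining singletons $u$ and $v$. Adding an edge cannot disconnect two vertices, so $F_{\lam^+}(\de)\subseteq F_\lam(\de)$. The partition with non-singleton blocks $\{1,u'\}$ and $\{2,v'\}$ shows that the inclusion is strict.
\end{proof}

\begin{thm}\label{t:PB}
Let $\si\in\PB_{nm}$ and $\tau\in\PB_{lk}$ have ranks $r$ and $s$. Then $\PB_{mn}^\si\cong\PB_{kl}^\tau$ if and only if one of the following holds:
\begin{enumerate}
\item $(m,n,r)=(k,l,s)$, and $\si$ and $\tau$ have equally many upper hooks and equally many lower hooks,
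\item $(m,n)=(k,l)$, $\min(m,n)\leq1$ and $r=s=0$,
\item $m+n\leq1$ and $k+l\leq1$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i) we have $\si\approx\tau$, and in case (iii) both semigroups are trivial. In case (ii), say with $m\leq1$, the sets $\PB_{m0}$ and $\PB_{0m}$ are singletons. So the product $(\al\lam)(\rho\be)$ does not depend on $\si$.

Conversely, suppose the semigroups are isomorphic, and apply Lemma \ref{l:fgh}. Since $\PB_r\cong\PB_s$, we have $r=s$. If $r\geq1$, then $(m,n)=(k,l)$, and by \eqref{e:fgh} the bijection $f$ maps $\{x:\rho x=\id_r\}$ onto $\{x:\bar\rho x=\id_r\}$. Lemma \ref{l:PB1} and its dual give (i).

Now let $r=0$, and suppose (iii) fails. Comparing sizes gives $m+n=k+l\geq2$. The bijection $f$ shows that $m=k$ or $\{m,k\}=\{0,1\}$, and $g$ gives the same alternative for $n$ and $l$. If $m\neq k$, then also $n\neq l$, and $m+n+k+l=2$, a contradiction. So $(m,n)=(k,l)$. If (ii) fails, then $m,n\geq2$. By the definition of $f$, the isomorphism maps $F_\lam(\ve)$ onto $F_{\bar\lam}(f(\ve))$ for every $\ve$. Lemma \ref{l:PB0} and its dual then give (i).
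\end{proof}

\section{Enumeration and small ranks}\label{s:small}

\subsection{The number of variants}

Let $v(\K_n)$ be the number of isomorphism classes of variants of $\K_n$. Write $p(n)$ for the number of integer partitions of $n$, and $p(n,n)$ for the number of multisets of nonzero vectors in $\N^2$ with sum $(n,n)$.

\begin{cor}\label{c:count}
We have $v(\PB_n)=\sum_{j=0}^n(\lfloor j/2\rfloor+1)^2$. As $n\to\infty$,
\[
v(\P_n)\sim p(n,n)\qquad\text{and}\qquad v(\K_n)\sim\tfrac12|\K_n|\quad\text{for $\K=\PP$, $\M$ or $\TL$.}
\]
\end{cor}

\begin{proof}
An element of $\PB_n$ of rank $n-j$ has between $0$ and $\lfloor j/2\rfloor$ hooks in each row. The first formula thus follows from Theorem \ref{t:PB}, whose exceptional cases identify no further variants.

The monoid $\P_n$ has $p(n,n)$ classes under $\approx$. Of these, $p(n)^2$ have rank $0$, and $\big(\sum_{j<n}p(j)\big)^2$ have rank $1$. Since $p(n-1)/p(n)\to1$, those of rank $0$ are negligible, and Theorem \ref{t:P} applies to the rest.

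As $\PP_n\cong\TL_{2n}$, it remains to consider $\TL_n$ and $\M_n$. Put $c=4$ and $c=9$, respectively. By the standard asymptotics of Catalan and Motzkin numbers, $|\K_n|$ has order $c^nn^{-3/2}$. The elements not covered by Theorem \ref{t:planar} lie in $\K_{nq}\K_{qn}$ for some $q\leq2$, so there are $O(c^nn^{-3})$ of them.

An element of $\K_n$ is determined by labelling each vertex as a left hook end, a right hook end, a transversal end or a singleton. If $\si=\si^\dagger$, then the at most $n+1$ labels in the left half suffice. So there are at most $3^{n+1}$ such elements in $\TL_n$, and at most $4^{n+1}$ in $\M_n$. All but a vanishing proportion of the elements therefore fall into pairs $\{\si,\si^\dagger\}$, each giving its own isomorphism class.
\end{proof}

\subsection{Isomorphisms in small ranks}

The hypotheses on rank cannot be dropped from Theorems \ref{t:planar} and \ref{t:P}.

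\begin{eg}
In any of our categories, $\K_{m0}^\si$ is a left-zero semigroup for every $\si$, and the same is true of $\TL_{m1}^\si$. So the theorems fail in rank $0$, and in rank $1$ for $\TL$. They can also fail for variants. The automorphism group of $\TL_3$ is transitive on the four elements of rank $1$. These thus give isomorphic variants, although they form two $\approx$-classes.
\end{eg}

For the next two examples, let $\K$ be $\M$ or $\PP$, and let $\si\in\K_{1m}$ have rank $1$. Call $x\in\K_{m1}$ \emph{good} if $\si x=\id_1$. Then $x\star y=x$ if $y$ is good, and otherwise $x\star y=xz$, where $z$ is the zero of $\K_1$. Let $b(\ve)$ be the number of free blocks of $\ve\in\K_{m0}$, and $d(\ve)$ the number of good elements $(\ve;A)$. Any bijection of partitions that preserves $b$ and $d$ extends to an isomorphism of the corresponding sandwich semigroups: for each $\ve$, match good elements to good ones and the others arbitrarily.

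\begin{eg}
Theorem \ref{t:planar} fails for $\M$ in rank $1$. For $3\leq j\leq m$, let $\si_j\in\M_{1m}$ have non-singleton blocks $\{1,1'\}$ and $\{2',j'\}$. Then $(\ve;A)$ is good if and only if either $A=\{1\}$, or else $\{1,2\}\in\ve$ and $A=\{j\}$. (A path using a hook $\{1,j\}$ of $\ve$ reaches the vertex $2$, which is then nested.) In particular $d(\ve)\leq1$.

The partitions $\ve$ of the first kind do not depend on $j$. Those of the second kind consist of $\{1,2\}$, $\{j\}$ and two arbitrary Motzkin partitions, on $j-3$ and $m-j$ points. Exchanging these two preserves $b(\ve)$, and replaces $j$ by $m+3-j$. Hence
\[
\M_{m1}^{\si_j}\cong\M_{m1}^{\si_{m+3-j}},
\]
although $\si_j\not\approx\si_{m+3-j}$ whenever $2j\neq m+3$.
\end{eg}

\begin{eg}
The description of isomorphisms in Theorem \ref{t:iso} fails for $\PP$ in rank $1$, and so for $\TL$ in rank $2$. Let $m\geq3$, and let the only non-singleton block of $\si\in\PP_{1m}$ be $\{1,1'\}$. Then $d(\ve)=1$ for all $\ve$, so any two partitions with the same number of free blocks are exchanged by an automorphism. Since $\si\neq\si^\dagger$, the description would force every automorphism to fix all elements of rank $0$.
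\end{eg}

\begin{rem}
We do not know whether Theorem \ref{t:planar} itself holds for $\TL$ in rank $2$. The computation in \cite[Remark 6.2]{DDE} shows that it does for the variants of $\TL_4$.

When $\K_r$ is trivial, the problem is purely numerical. Here $xy$ belongs to the set $\{\al\in\K_{mn}:\al\lam=x,\ \rho\al=y\}$, and the product $\al\star\be$ depends only on which of these sets contain $\al$ and $\be$. Together with Lemma \ref{l:fgh}, this shows that the matrix of their sizes, up to row and column permutations, is a complete invariant. Theorem \ref{t:PB} decodes this matrix for $\PB$. It would be interesting to know whether it determines the $\approx$-class of a rank $0$ element of $\P_{nm}$ whenever $m,n\geq2$.
\end{rem}

\end{document}
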